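# When Does Non-Linear Diffusion Have an Epidemic Threshold? An Exact Criterion for Sparse Random Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Information rarely spreads at a rate proportional to exposure, because repeated contacts can saturate or reinforce each other. We study the SIS process in which a vertex with $k$ infected neighbors is infected at rate $\lambda f(k)$. For non-linear powers $f$, rigorous thresholds were previously known on cliques and stars.

For every non-decreasing $f$ with $f(0)=0<f(1)$, we determine exactly which degree distributions give a positive epidemic threshold on Galton–Watson trees and on the configuration model. For $f(k)=k^{1+\alpha}$, the degree $D$ must satisfy $\mathbb E[\exp(cD^{\min\{1,1+\alpha\}})]<\infty$ for some $c>0$. If the criterion fails, then for every $\lambda>0$ the infection can survive for a time exponential in the number of vertices. Thus reinforcement of any strength leaves the criterion of the linear model unchanged. Saturation creates a threshold on networks where the linear model has none, but no form of saturation creates one on power-law networks.

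## 1 Introduction

The SIS process is a standard model for diffusion with re-infection. Infected vertices of a graph heal at rate 1, and susceptible vertices are infected at rate $\lambda$ times their number of infected neighbors. Its central quantity is the *survival time* $T$, the time until no vertex is infected. On a large sparse network, the first question is whether there is a positive *epidemic threshold*, that is, whether some constant $\lambda>0$ makes the infection die out quickly.

For the linear model on random networks, the answer is known. Berger, Borgs, Chayes, and Saberi [BBCS05] and Chatterjee and Durrett [CD09] showed that the threshold vanishes on power-law networks. Huang and Durrett [HD20] showed that it vanishes on every Galton–Watson tree whose degrees have no exponential moment. Bhamidi, Nam, Nguyen, and Sly [BNNS21] proved the converse and established the same dichotomy for the configuration model.

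Real diffusion need not be linear, as experiments on social reinforcement show [Cen10]. Friedrich, Göbel, Klodt, Krejca, and Pappik [FGK+24] therefore studied the infection rate $\lambda k^{1+\alpha}$ for a vertex with $k$ infected neighbors. Here $\alpha\in(-1,0)$ models saturation and $\alpha>0$ models reinforcement. They located the threshold on cliques and stars up to poly-logarithmic factors. On stars it moves by a polynomial factor. Since stars cause the vanishing threshold of the linear model, this raises the question of how non-linearity changes the picture on sparse networks.

Related models do not answer this question. Rates that are damped according to vertex degrees have been studied by mean-field theory [JL04] and rigorously [BKV23], but they remain linear in the infected neighbors. For capped rates there are structural conditions for long survival [KBS15] and results on lattices and regular trees [Xue13]. He, Dhara, and Mukherjee [HDM26] proved that the SIRS process survives for time $\exp(n^{1-\delta})$ on power-law configuration models, also when the infection rate is capped. We know of no earlier necessary and sufficient condition for non-linear rates.

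**Our Contribution.** We settle the question for all rates $\lambda f(k)$ with $f$ non-decreasing and $f(0)=0<f(1)$. After normalizing $f(1)=1$, define for $\varepsilon\in(0,1]$ and $d\ge1$

$$F_\varepsilon(d)=\max_{1\le k\le\lceil\varepsilon d\rceil}\ \min\{f(k),k\}\cdot(d/k)^{\varepsilon}.$$

We call a random degree $D$ **$f$-light** if $\mathbb E[\exp(\varepsilon F_\varepsilon(D))]<\infty$ for some $\varepsilon\in(0,1]$. We prove that **the threshold is positive if and only if the degree is $f$-light**, both on Galton–Watson trees (Theorem 13) and on the configuration model (Theorem 17). Table 1 lists the main cases.

*Table 1. The criterion for common rate functions (Corollary 18).*

| Rate function $f(k)$ | The threshold is positive iff, for some $c>0$, |
|---|---|
| $k$ | $\mathbb E[\exp(cD)]<\infty$ [HD20, BNNS21] |
| $k^{1+\alpha}$ with $\alpha>0$, or any $f(k)\in\Omega(k)$ | $\mathbb E[\exp(cD)]<\infty$ |
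| $k^{1+\alpha}$ with $-1<\alpha<0$ | $\mathbb E[\exp(cD^{1+\alpha})]<\infty$ |
| $k^{o(1)}$, such as bounded or logarithmic $f$ | $\mathbb E[\exp(D^{c})]<\infty$ |

The dichotomy holds for one initially infected vertex without further assumptions on $f$. If $f(2k)\in O(f(k))$, which covers all powers and all concave functions, it also holds when all $n$ vertices start infected. For $f$-light degrees and any $\delta>0$, we then get $T\le n^\delta$ for small $\lambda$. Otherwise we get $T\ge e^{\Omega(n)}$ for every $\lambda$. A polynomial bound is in general unavoidable, already for linear $f$ [NS22]. We do not determine the value of the threshold when it is positive.

For extinction, we use the idea from [BNNS21] of attaching a permanently infected parent to each subtree. Their recursion also forbids a vertex to heal before its descendants, which discards the effect of saturation. We instead prove a recursion for high moments of the survival time, in which a vertex of degree $d$ acts as if it had degree $F_\varepsilon(d)$ (Lemma 6).

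For survival, we attach many paths of stars to one vertex of large degree. This combines the paths of stars of Nguyen and Sly [NS22] with a hierarchical construction similar to that of [HDM26]. The trade-off between the number of these paths and their lifetime produces the factor $(d/k)^\varepsilon$ in the criterion.

## 2 Preliminaries

A *rate function* is a non-decreasing $f\colon\mathbb N\to\mathbb R_{\ge0}$ with $f(0)=0$ and $f(1)=1$. It is *doubling* if $f(2k)\in O(f(k))$. The quantity $F_\varepsilon(d)$ is non-decreasing in $\varepsilon$, and

$$d^\varepsilon\le F_\varepsilon(d)\le d.\tag{1}$$

We construct the *contact process* with rate function $f$ and infection coefficient $\lambda$ from independent clocks. Each vertex has a healing clock of rate 1 and a Poisson process of *marks* with unit intensity on $\mathbb R_{\ge0}^2$. A mark $(t,y)$ infects the vertex at time $t$ if $y\le\lambda f(k)$, where $k$ is its current number of infected neighbors. Marks with $y\le\lambda$ are *basic*. They occur at rate $\lambda$ and need only one infected neighbor.

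In this construction, the infected set is increasing in $\lambda$, in the initial set, and in the graph. We therefore assume $\lambda\le1$ in all proofs. Processes on vertex-disjoint subgraphs are independent. On an infinite tree, the process is the increasing union of the processes on its finite subtrees.

Throughout, $D$ is a random positive integer. In the *Galton–Watson tree with degree $D$*, each vertex independently has $D-1$ children. In the *configuration model* $G(n,D)$, each of $n$ vertices $v$ receives $d_v$ half-edges, where the $d_v$ are independent copies of $D$. If their sum is odd, we add a vertex of degree 1. The half-edges are paired uniformly at random, loops are deleted, and parallel edges are merged. We write *a.a.s.* for "with probability $1-o(1)$ as $n\to\infty$".

If $\mathbb E[D]<\infty$, the *size-biased degree* $D^*$ is given by $\Pr[D^*=d]=d\Pr[D=d]/\mathbb E[D]$. The ball of any fixed radius around a uniform vertex of $G(n,D)$ then converges in distribution to the corresponding ball of a tree in which the root has $D$ children and every other vertex independently has $D^*-1$ children [Hof24, Chapter 4].

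We use three standard tools.

**Theorem 1 (Renewal reward theorem [Ros96, Section 3.6]).** Consider a renewal process with increments distributed as $S$, and let $Q(t)$ be the time from $t$ to the next renewal. Let $g\ge0$ be such that $S$ and $\int_0^Sg(s)\,ds$ are integrable. Then

$$\lim_{t\to\infty}\frac1t\int_0^t\mathbb E[g(Q(s))]\,ds=\frac{\mathbb E\big[\int_0^Sg(s)\,ds\big]}{\mathbb E[S]}.$$

**Theorem 2 (Harris's inequality [Har60]).** If $X$ and $Y$ are bounded non-increasing functions of the same independent real random variables, then $\mathbb E[XY]\ge\mathbb E[X]\,\mathbb E[Y]$.

**Theorem 3 (Chernoff bound [MU17, Theorem 4.5]).** If $X$ is a sum of independent indicator variables, then $\Pr[X\le\mathbb E[X]/2]\le e^{-\mathbb E[X]/8}$.

## 3 Galton–Watson Tree

We first bound the survival time on an arbitrary finite tree by a weighted count of its subtrees. For $f$-light degrees, this count has bounded expectation. We then show that all other degree distributions produce a structure that sustains the infection. Both parts are used again in Section 4.

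### 3.1 Light tails

Fix $\varepsilon\in(0,1]$ and an integer $p\ge2+2/\varepsilon$. Write $q=p-1$, $F=F_\varepsilon$, and $\rho(d)=F(d)/d\in[1/d,1]$. The letter $C$ denotes constants that may change from line to line. They may depend on $f$, $\varepsilon$, $p$, and the degree distribution, but not on $\lambda$ or the graph.

We call a family $(\psi_d)_{d\ge1}$ of positive non-decreasing functions on $\mathbb N_{>0}$ *admissible* if $\psi_d(1)\le Cd^C$ for all $d$ and

$$\psi_d(k)\le CF(d)\,(\rho(d)+k/d)^\varepsilon\qquad\text{whenever }\rho(d)\le\varepsilon/4\text{ and }k\le\varepsilon d.\tag{2}$$

The first family in the next lemma serves for trees, and the second for graphs with cycles.

**Lemma 4.**

1. The family $\psi_d=f$ is admissible.
2. If $f$ is doubling, there is an admissible family of subadditive functions with $\psi_d(k)\ge2f(k)$ for all $1\le k\le d$.

*Proof.* Suppose that $\rho(d)\le\varepsilon/4$. For $F(d)<k\le\varepsilon d$, the definition of $F$ gives $\min\{f(k),k\}\le F(d)(k/d)^\varepsilon<k$. Hence $f(k)\le F(d)(k/d)^\varepsilon$. For $k\le F(d)$, apply this bound to $\lfloor F(d)\rfloor+1\le2F(d)\le\varepsilon d$ and use monotonicity to get $f(k)\le2F(d)\rho(d)^\varepsilon$. This proves the first claim.

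If $f$ is doubling, then $f(d)\le Cf(\lfloor\varepsilon d\rfloor)$ for these $d$. So the bound (2) for $f$ extends to all $k\le d$, and we take $\psi_d$ to be a large constant multiple of its right-hand side. For $\rho(d)>\varepsilon/4$, we take the constant function $\psi_d=2f(d)\le Cd^C$. Both choices are positive and concave on $\mathbb R_{\ge0}$, hence subadditive. ∎

Fix one of these two families. Let $\mathcal T$ be a finite rooted tree in which each vertex $v$ has an integer *label* $d_v\ge1$ that is at least its number of children. Let $\mathcal T_v$ consist of $v$ and its descendants. We call $v$ *active* if $\mathcal T_v$ contains an infected vertex, and we write $A_v$ for the number of active children of $v$.

In the *tree process*, infected vertices heal at rate 1. A susceptible vertex $v$ is infected at rate $\lambda\psi_{d_v}(A_v+1)$ if its parent is infected or $A_v\ge1$, and at rate 0 otherwise. We construct this process from clocks and marks as before, so it is monotone. For $\psi_d=f$, it dominates the contact process on $\mathcal T$.

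While $w$ is active, the evolution in $\mathcal T_w$ does not depend on the rest of the tree. Let $S_w$ be the time until $w$ becomes inactive when $w$ starts as the only infected vertex of $\mathcal T_w$. Put

$$M_w=\mathbb E[S_w^p],\qquad\lambda_w=\lambda\psi_{d_w}(1),\qquad y_w=\lambda_w(1+\lambda_w)^pM_w.$$

We have $M_w\ge1$, and hence $\mathbb E[S_w]\le M_w$.

The *driven process* $\eta^w$ is the tree process on $\mathcal T_w$ with the parent of $w$ permanently infected. It alternates between empty periods, which are exponential with rate $\lambda_w$, and active periods distributed as $S_w$. Let $R_w$ be its time to reach the empty state when it starts from stationarity. The stationary distribution gives the long-run fraction of time spent in each state, so averaging over one cycle yields

$$\Pr[R_w=0]=\pi_w:=\frac1{1+\lambda_w\mathbb E[S_w]},\qquad\Pr[R_w\in ds]=\pi_w\lambda_w\Pr[S_w>s]\,ds\quad(s>0).\tag{3}$$

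Monotonicity gives the following fact.

> $(*)$ If $\eta^w$ starts empty, then the waiting time from any fixed time until $\eta^w$ is empty is stochastically dominated by $R_w$.

The next lemma bounds the cost of requiring one child to become inactive early. Both bounds are linear in $M_w$, and the second gains a factor $\rho$.

**Lemma 5.** Let $\rho\in(0,1]$ and $t_*=\rho^{-1/q}$. For a constant $C_0>0$, let

$$\chi(x)=\mathbf 1[x\le t_*]\exp\big(-C_0\rho\,x(1+x)^{q-1}\big).$$

Then $\pi_w^{-p}\le1+Cy_w$ and $\mathbb E[\chi(R_w)]^{-p}\le1+C\rho y_w$.

*Proof.* We use the inequality $(1+b)^p\le1+2^p\max\{b,b^p\}$ for $b\ge0$. With $b=\lambda_w\mathbb E[S_w]$, it gives the first claim.

For the second claim, write $S=S_w$, $R=R_w$, and $z=\rho\lambda_wM_w=\lambda_wM_w/t_*^q$. By (3), we have $1/\Pr[R\le t_*]=1+b$ with

$$b=\frac{\lambda_w\mathbb E[(S-t_*)_+]}{1+\lambda_w\mathbb E[\min\{S,t_*\}]}\le\frac{\lambda_w\mathbb E[S\,\mathbf 1[S>t_*]]}{1+\lambda_wt_*\Pr[S>t_*]}.$$

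The last numerator is at most $z$. By Hölder's inequality, it is also at most $z^{1/p}(\lambda_wt_*\Pr[S>t_*])^{q/p}$. Thus $b\le\min\{z,z^{1/p}\}$, and so $\Pr[R\le t_*]^{-p}\le1+2^pz$.

Let $X=C_0\rho R(1+R)^{q-1}$. On the event $R\le t_*$, we have $X\le2^qC_0$. Since $X$ increases with $R$, equation (3) also gives

$$\mathbb E[X\mid R\le t_*]\le\mathbb E[X]\le C_0\rho\lambda_w\mathbb E[(1+S)^p]\le Cz.$$

By Jensen's inequality, $\mathbb E[e^{-X}\mid R\le t_*]^{-p}\le e^{C\min\{1,z\}}\le1+C\min\{1,z\}$. Multiplying the two bounds yields $\mathbb E[\chi(R)]^{-p}\le1+Cz\le1+C\rho y_w$. ∎

We now prove the main recursion.

**Lemma 6.** Let $v$ have label $d$, and let $\rho=\rho(d)$. With products ranging over the children $w$ of $v$,

$$M_v\le Cd^3e^{C\lambda F(d)}\Big(\prod_w(1+C\rho y_w)+e^{-d}\prod_w(1+Cy_w)\Big).$$

*Proof.* We describe an event that clears $\mathcal T_v$ and bound the time until it occurs. The child that is slowest to clear is treated separately, so that no child contributes twice. We may assume that $v$ has children.

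*Setup.* Call $v$ *saturated* if $\rho\le\varepsilon/4$ and $\sum_w(1-\pi_w)\le\varepsilon d/4$. In this case, let $\kappa=\rho$ and take $t_*$ and $\chi$ from Lemma 5, with $C_0$ a sufficiently large constant. Otherwise, let $\kappa=1$, $t_*=0$, and $\chi(x)=\mathbf 1[x=0]$. In both cases, $t_*\le d$, and $\theta_w=\mathbb E[\chi(R_w)]$ satisfies $\theta_w\ge\pi_w$ and $\theta_w^{-p}\le1+C\kappa y_w$. We show that

$$M_v\le Cd^3e^{C\lambda F(d)}\prod_w(1+C\kappa y_w).\tag{4}$$

This implies the lemma if $v$ is saturated or if $\rho>\varepsilon/4$. In the remaining case, $\sum_w\min\{1,y_w\}\ge\sum_w(1-\pi_w)>\varepsilon d/4$. Hence $1\le e^{-d}\prod_w(1+C\min\{1,y_w\})$, and multiplying (4) by this inequality gives the lemma.

Run the tree process on $\mathcal T_v$ from $\{v\}$, and re-infect $v$ immediately whenever the tree becomes empty. These moments form a renewal process with increments $S_v$. Let $Q(t)$ be the time from $t$ to the next renewal. Start the driven processes $\eta^w$ of the children empty, using the same clocks. They dominate the process on the subtrees $\mathcal T_w$, and they are independent of each other and of the clocks of $v$.

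*Attempts.* Suppose that the healing clock of $v$ rings at time $\sigma$. Let $r_w\ge0$ be the waiting time from $\sigma$ until $\eta^w$ is empty. Put $r=\max_wr_w$ and $N(s)=|\{w:r_w>s\}|$. The *attempt* at $\sigma$ *succeeds* if $r\le t_*$ and $v$ has no mark $(\sigma+s,y)$ with $0<s<r$ and $y\le\lambda\psi_d(N(s)+1)$.

As long as $v$ stays susceptible after $\sigma$, each child $w$ is inactive from time $\sigma+r_w$ on. So at most $N(s)$ children are active at time $\sigma+s$. A successful attempt therefore forces a renewal in $[\sigma,\sigma+r]$.

Suppose that, conditionally on $\sigma$ and on what has been revealed so far, the $r_w$ are independent and dominated by the $R_w$, and the marks of $v$ after $\sigma$ are unrevealed. We claim that, under this conditioning,

$$\Pr[\text{success}]\ge\tfrac12e^{-C\lambda F(d)}\prod_w\mathbb E[\chi(r_w)].\tag{5}$$

This is clear if $v$ is not saturated, since $r=0$ implies success. Let $v$ be saturated, and suppose that $r\le t_*$ and $N(0)\le\varepsilon d/2$. Every $x\in[0,1]$ satisfies $x^\varepsilon\le(1+s)^{-2}+x(1+s)^{2/\varepsilon}$, because otherwise $x(1+s)^{2/\varepsilon}$ would be both greater than 1 and less than $x^\varepsilon$. For $s<r$, we have $N(s)+1\le2N(s)\le\varepsilon d$, so (2) gives

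$$\psi_d(N(s)+1)\le CF(d)\big(\rho^\varepsilon+(1+s)^{-2}\big)+C\rho N(s)(1+s)^{q-1}.$$

Since $\rho^\varepsilon t_*\le1$, it follows that

$$\lambda\int_0^r\psi_d(N(s)+1)\,ds\le C\lambda F(d)+C_0\rho\sum_wr_w(1+r_w)^{q-1}.$$

The success probability is thus at least $e^{-C\lambda F(d)}\,\mathbb E\big[\mathbf 1[N(0)\le\varepsilon d/2]\prod_w\chi(r_w)\big]$. By saturation and Markov's inequality, $\Pr[N(0)\le\varepsilon d/2]\ge1/2$. Theorem 2 now gives (5).

Let $u$ be a child that maximizes $\mathbb E[R_u^q]$, and define

$$a=\frac{e^{-C\lambda F(d)}}{2(1+\lambda_u)}\prod_{w\ne u}\theta_w,$$

with $C$ as in (5).

*The first moment.* Fix $t$, and make an attempt at the first ring of the healing clock of $v$ after $t$. This ring occurs before $t+1$ with probability at least $1/2$. By $(*)$ and (5), $\Pr[Q(t)\le1+t_*]\ge a\pi_u/2$. Theorem 1 with $g(s)=\mathbf 1[s\le1+t_*]$ yields

$$\mathbb E[S_v]\le\frac{2(1+t_*)}{a\pi_u}\le\frac{4d}{a\pi_u}.\tag{6}$$

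*The residual time.* Fix $t$ again and proceed in consecutive rounds, the first of which starts at $t$. A round has three steps.

1. Wait until $\eta^u$ is empty.
2. Wait for the next ring $\sigma$ of the healing clock of $v$.
3. Make the attempt at $\sigma$, and end the round at $\sigma+r$.

We reveal each $\eta^w$ only up to time $\sigma+r_w$, and the clocks of $v$ only up to the end of the round. At the start of every round, each $\eta^w$ has therefore been revealed only up to a past time at which it was empty. By the strong Markov property, the unrevealed parts are independent driven processes started empty.

Consequently, $(*)$ and (5) apply in every round, conditionally on the previous rounds. The length of a round has conditional $q$-th moment at most

$$3^q\Big(\mathbb E[R_u^q]+q!+\sum_w\mathbb E[R_w^q]\Big)\le Cd\,(1+\mathbb E[R_u^q]).$$

The process $\eta^u$ stays empty during step 2 with probability $1/(1+\lambda_u)$. Averaging (5) over $\sigma$ shows that each round succeeds with conditional probability at least $a$.

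Now $Q(t)$ is at most the total length of the rounds up to the first success. By Minkowski's inequality and $\sum_{i\ge0}(1-a)^{i/q}\le q/a$,

$$\mathbb E[Q(t)^q]\le Cd\,a^{-q}(1+\mathbb E[R_u^q]).\tag{7}$$

*Conclusion.* Theorem 1 with $g(s)=s^q$ gives $M_v\le p\,\mathbb E[S_v]\sup_t\mathbb E[Q(t)^q]$. By (3),

$$\frac{1+\mathbb E[R_u^q]}{\pi_u}=1+\lambda_u\mathbb E[S_u]+\frac{\lambda_uM_u}p\le1+2\lambda_uM_u.$$

Together with (6) and (7), this yields

$$M_v\le Cd^2e^{C\lambda F(d)}(1+\lambda_u)^p(1+2\lambda_uM_u)\prod_{w\ne u}\theta_w^{-p}.$$

Finally, $(1+\lambda_u)^p(1+2\lambda_uM_u)\le1+Cy_u\le d(1+C\kappa y_u)$, since $\kappa d\ge1$. This proves (4). ∎

The bound of Lemma 6 is affine in each $M_w$, so it unrolls into a sum over subtrees. Let $W(d)=Ke^{\varepsilon F(d)/4}$ for a constant $K$. For a labeled rooted tree $U$ in which $v$ has $c_U(v)$ children, define the weight

$$\omega_\lambda(U)=\lambda^{|U|-1}\prod_{v\in U}W(d_v)\big(\rho(d_v)^{c_U(v)}+e^{-d_v}\big).$$

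Let $Z_\lambda(\mathcal T)$ be the total weight of the subtrees of $\mathcal T$ that contain its root. Equivalently,

$$Z_\lambda(\mathcal T_v)=W(d_v)\Big(\prod_w\big(1+\lambda\rho(d_v)Z_\lambda(\mathcal T_w)\big)+e^{-d_v}\prod_w\big(1+\lambda Z_\lambda(\mathcal T_w)\big)\Big).\tag{8}$$

**Theorem 7.** There are constants $K$ and $\lambda_*>0$ such that $W(d)\ge d$ for all $d$, and the following holds for all $\lambda\le\lambda_*$, $\lambda_1\ge2\lambda$, and $h\ge1$. The tree process on $\mathcal T$, started from the root $o$, satisfies

$$\mathbb E[S_o^p]\le Z_{\lambda_1}(\mathcal T),\qquad\Pr[\text{a vertex of depth }h\text{ is ever infected}]\le(2\lambda/\lambda_1)^hZ_{\lambda_1}(\mathcal T).$$

*Proof.* Choose a polynomial $g(d)\ge d$ such that the terms $Cy_w$ in Lemma 6 are at most $\lambda g(d_w)M_w$. By (1), we can choose $K$ and $\lambda_*$ such that $g(d)\cdot Cd^3e^{C\lambda F(d)}\le W(d)$ for all $d$. Lemma 6, equation (8), and induction then give $g(d_v)M_v\le Z_\lambda(\mathcal T_v)$. This proves the first claim.

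For the second claim, fix a vertex $x$ of depth $h$. Delete its descendants and let it heal at rate $1/\tau$, where $\tau\ge1$. This does not change the probability $P_x$ that $x$ is ever infected. In the modified process, $M_x=p!\,\tau^p$ and $M_o\ge P_x\,p!\,\tau^p$.

Lemma 6 still applies at every $v\ne x$, as it uses the healing rates below $v$ only through $M_w\ge1$. We unroll it, divide by $p!\,\tau^p$, and let $\tau\to\infty$. Only the subtrees containing $x$ remain, so $P_x\le\sum_{U\ni x}\omega_\lambda(U)$. Summing over $x$ and using $|U|\le2^{|U|-1}$ gives

$$\sum_xP_x\le\sum_{|U|>h}|U|\,\omega_\lambda(U)\le(2\lambda/\lambda_1)^hZ_{\lambda_1}(\mathcal T).\qquad∎$$

To average over the tree, we use that, whenever $0\le\lambda_1z\le\varepsilon/4$,

$$W(d)\big((1+\lambda_1\rho(d)z)^d+e^{-d}(1+\lambda_1z)^d\big)\le2Ke^{\varepsilon F(d)/2}.\tag{9}$$

**Lemma 8.** Consider a random tree with independent labels, in which the root $o$ has $d_o$ or $d_o-1$ children and every other vertex $v$ has $d_v-1$ children. Suppose that $\mathbb E[e^{\varepsilon F(d_v)/2}]$ is bounded uniformly in $v$. Then there are $z,\lambda_1>0$ such that each truncation $\mathcal T$ of the tree at a fixed depth satisfies $\mathbb E[Z_{\lambda_1}(\mathcal T)]\le z$.

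*Proof.* Let $z=2K\sup_v\mathbb E[e^{\varepsilon F(d_v)/2}]$ and $\lambda_1=\varepsilon/(4z)$. Given the label of a vertex, the subtrees of its children are independent. The claim follows from (8) and (9) by induction on the depth. ∎

### 3.2 Heavy tails

Fix $\lambda\in(0,1]$. In this subsection, constants may depend on $\lambda$. We build the sustaining structure in stages and use a comparison with oriented percolation twice.

Let $\eta_0=400^{-4}$. A *chain* of length $m\ge2$ and period $t_0\ge1$ consists of vertex sets $\Gamma_1,\dots,\Gamma_m$ and subgraphs $H_1,\dots,H_{m-1}$. A set $\Gamma_i$ is *lit* if it contains at least a prescribed positive number of infected vertices. We require two properties.

- The subgraph $H_i$ contains $\Gamma_i\cup\Gamma_{i+1}$, and $H_i$ and $H_j$ are vertex-disjoint if $|i-j|\ge2$.
- If the process on $H_i$ starts with one of $\Gamma_i$ and $\Gamma_{i+1}$ lit, then the other is lit at time $t_0$ with probability at least $1-\eta_0$.

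The following is a version of the standard contour argument [Dur84].

**Lemma 9.** Let a graph contain a chain of length $m$ and period $t_0$, and let $h\le2^m$ be an even non-negative integer.

1. If $\Gamma_1$ is lit at time 0, then it is lit at time $ht_0$ with probability at least $1/2$.
2. If all $\Gamma_i$ are lit at time 0, then $T\ge ht_0$ with probability at least $1-2^{-m}$.

*Proof.* We may assume $h>0$. Consider the integer points $(i,s)\in[1,m]\times[0,h]$ with $i+s$ odd, with edges from $(i,s)$ to $(i\pm1,s+1)$. Such an edge is *closed* if $\Gamma_i$ is lit at time $st_0$, but the process restricted from then on to the corresponding subgraph $H_j$ does not have $\Gamma_{i\pm1}$ lit at time $(s+1)t_0$. Among any $k$ edges, at least half have indices $j$ of equal parity. Conditioning layer by layer shows that all $k$ are closed with probability at most $\eta_0^{k/2}$.

Let $X$ be the set of points reachable along non-closed edges, from $(1,0)$ in case 1 and from the bottom row in case 2. Every point of $X$ corresponds to a lit set. If the claimed event fails, then $(1,h)\notin X$, and in case 2 the whole top row is outside $X$.

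Each edge is a diagonal of a unit square, and we call the other diagonal its *dual*. If only the lower endpoint of an edge is in $X$, direct its dual to the right. Such an edge is closed. If only the upper endpoint is in $X$, direct its dual to the left.

At interior dual points, in-degree equals out-degree. At a dual point $(1,s)$, out-degree minus in-degree is $\mathbf 1_X(1,s-1)-\mathbf 1_X(1,s+1)$, and these values sum to 1. Hence a directed simple dual path leads from the left side to an unbalanced point on another side. In case 2, the non-corner points of the top and bottom sides are balanced, so the path ends on the right side.

At least half of the steps of this path go right. So a path of length $\ell$ from a given starting point exists with probability at most $4^\ell\eta_0^{\ell/4}=100^{-\ell}$. A path that ends on the right side has $\ell\ge m-1$, which contributes at most $h\sum_{\ell\ge m-1}100^{-\ell}\le2^{-m}$. A path that ends at the top or bottom has at most $2\ell$ possible starting points, which contributes at most $\sum_{\ell\ge1}2\ell\,100^{-\ell}<1/4$. ∎

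Fix an integer $d_0$. A *trap* of length $m$ is a path $v_1,\dots,v_m$ with $d_0-2$ leaves attached to each vertex. Its *root* is $v_1$.

**Lemma 10.** For every sufficiently large $d_0$, there is $c_0>0$ such that the following holds for all $m\ge2$ and $0\le t\le2^m$. The process on a trap of length $m$, started from the root, has the root infected at time $t$ with probability at least $c_0$.

*Proof.* We show that a trap is a chain. Let $\Gamma_i$ be the set of leaves of $v_i$, lit if at least $\sqrt{d_0}$ of them are infected. Let $H_i$ consist of $v_i$, $v_{i+1}$, and their leaves. By symmetry, suppose that $\Gamma_i$ starts lit.

Split $[0,t_0]$ into intervals of length 3. Call an interval *good* if neither $v_i$ nor $v_{i+1}$ heals in it, $v_i$ has a basic mark in its first unit, and $v_{i+1}$ has one in its second unit. Choose $t_0$, independently of $d_0$, so that a good interval exists with probability at least $1-\eta_0/2$.

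As $d_0\to\infty$, with probability tending to 1 some initially infected leaf in $\Gamma_i$ does not heal before $t_0$. Then $v_{i+1}$ is infected throughout the last unit of the first good interval. Each leaf in $\Gamma_{i+1}$ independently has a basic mark in that unit and does not heal in $[0,t_0]$ with probability $(1-e^{-\lambda})e^{-t_0}$. With probability tending to 1, at least $\sqrt{d_0}$ leaves do so. Hence the trap is a chain for large $d_0$.

Starting from the root, $\Gamma_1$ is lit at time 1 with constant probability. For $t\ge2$, choose an even $h$ with $t-1-2t_0<1+ht_0\le t-1$. By Lemma 9, $\Gamma_1$ is lit at time $1+ht_0$ with constant probability. With a further constant probability, an infected leaf and the root do not heal until $t$, and the root has a basic mark in the meantime. For $t<2$, the root stays infected with probability at least $e^{-2}$. ∎

A *$(j,m)$-hub* consists of a *center* joined to the roots of $j$ disjoint traps of length $m$. A *line of hubs at distance $\ell$* is a sequence of disjoint hubs whose consecutive centers are joined by paths of length $\ell$. The inner vertices of these paths are all distinct and lie outside the hubs.

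**Lemma 11.** For $d_0$ as in Lemma 10, there are constants $c_2\in(0,1]$ and $C_2$ with the following property. If $\ell\ge1$, $m\ge2$, and

$$\min\{j,\ 2^mf(\lceil c_2j\rceil)\}\ge C_2(\ell+m),\tag{10}$$

then every finite line of at least two $(j,m)$-hubs at distance $\ell$ is a chain. Its period does not depend on the number of hubs.

*Proof.* Let $x=2^m$ and $c_1=c_0(1-e^{-\lambda})/2$. The sets $\Gamma_i$ are the sets of trap roots of the hubs, lit if at least $c_1j$ of them are infected. The subgraph $H_i$ consists of two consecutive hubs and their connecting path. We show how a hub becomes lit, that it stays lit, and that it lights its neighbor.

*Ignition.* Fix a set $J\subseteq[0,x]$ of measure at least 1. In each trap, start a process from the root at its first basic mark in $J$, if there is one. By Lemma 10, these processes independently have their root infected at time $x$ with probability at least $2c_1$. By Theorem 3, at least $c_1j$ of them do, except with probability $e^{-c_1j/4}$. This event depends only on the clocks of the traps. If it occurs and the center is infected on $J$, then the hub is lit at time $x$.

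*Persistence.* Let a hub be lit at time 0, and run each trap with an infected root on its own. For each integer $0\le s<x$, such a root is infected throughout $[s,s+1]$ with probability at least $c_0/e$. Put $c_2=c_0c_1/(2e)$. Except with probability $xe^{-c_2j/4}$, the center has at least $\lceil c_2j\rceil$ infected neighbors throughout $[0,x]$.

On this event, the center dominates the two-state process that uses its clocks, starts susceptible, and is infected at the constant rate $a=\lambda f(\lceil c_2j\rceil)$. Let $J$ be the set of times in $[0,x]$ at which this two-state process is infected. It is independent of the clocks of the traps.

Count the infections of the two-state process along its susceptible time, and its healings along its infected time. This gives independent Poisson processes with rates $a$ and 1. If $J$ has measure less than 1, then $P\le P'+1$ for independent Poisson variables $P$ and $P'$ with means $a(x-1)$ and 1. This has probability at most $\mathbb E[2^{P'+1-P}]=2e^{1-a(x-1)/2}$. By the ignition step, the hub fails to be lit at time $x$ with probability at most

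$$\beta=xe^{-c_2j/4}+2e^{1-a(x-1)/2}+e^{-c_1j/4}.$$

*Transmission.* Divide time into phases of length $x$. Let one hub be lit at the start of a phase, which we take as time 0. Let $u_0,\dots,u_{\ell+1}$ be the path from one of its infected trap roots to the center of the other hub.

Suppose that $u_0$ does not heal in $[0,1]$, and that each later $u_i$ has a basic mark in $[i-1,i]$ and does not heal in $[i-1,i+1]$. This has probability at least $b^{\ell+2}$ with $b=(1-e^{-\lambda})e^{-2}$. It keeps the other center infected during $[\ell+1,\ell+2]$, an interval within one phase. For large $C_2$, the ignition step then lights the other hub at the end of that phase with probability at least $1/2$.

Repeat this trial $n_0=\lceil2b^{-\ell-2}\ln(2/\eta_0)\rceil$ times, allotting $\ell+2$ phases to each, and put $t_0=n_0(\ell+2)x$. If the other hub is not lit at $t_0$, then either all trials fail, or some hub is lit at the start of a phase but not at its end. This has probability at most $\eta_0/2+2n_0(\ell+2)\beta$. By (10), this is at most $\eta_0$ when $C_2$ is large. ∎

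It remains to find hubs close to each other. Let $\nu$ be a distribution on $\mathbb N_{>0}$. In the *ideal exploration*, following a half-edge reveals a new vertex with an independent degree of law $\nu$, together with its further half-edges.

**Lemma 12.** Let $\nu$ have mean in $(2,\infty]$ and not be $f$-light. Then there are integers $d_0,j,m,\ell$ as in Lemma 11, integers $d$ and $B$, a constant $c_3\in[36/d,1]$, and a *search* with the following properties. The search starts from one half-edge and follows at most $B$ half-edges. In the ideal exploration, it succeeds with probability at least $c_3$. On success, it has found a $(j,m)$-hub whose center has degree $d$, lies at distance $\ell$ from the starting vertex, and has at least $d/3$ unexplored half-edges.

*Proof.* We first choose the hub and then the distance. Since $\nu$ is not $f$-light, its support is unbounded. Fix $d_0$ in the support, large enough for Lemma 10, and write $\nu(d_0)=2^{-\gamma}$. A half-edge then leads to a trap of length $m$ with probability at least $2^{-\gamma m}$: follow a path, and test whether its first $m$ vertices have degree $d_0$. Also fix $\Delta$ with $\mu=\sum_{i\le\Delta}(i-1)\nu(i)>1$.

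Let $\varepsilon\le1/(2\gamma+2)$ be small, and let $F=F_\varepsilon$. The constants below depend on neither $\varepsilon$ nor $d$. We have $\sum_d\nu(d)e^{\varepsilon F(d)}=\infty$, whereas $\sum_de^{-\varepsilon F(d)}<\infty$ by (1). So there are arbitrarily large $d$ with

$$\nu(d)\ge e^{-2\varepsilon F(d)}.$$

For a large such $d$, let $k\le2\varepsilon d$ attain the maximum in $F(d)$. Define $m$ and $j$ by

$$4(d/k)^\varepsilon\le2^m<8(d/k)^\varepsilon,\qquad j=\big\lceil\lfloor d/2\rfloor\,2^{-\gamma m-1}\big\rceil.$$

For a constant $c>0$ and sufficiently small $\varepsilon$,

$$j\ge ck(d/k)^{1-\gamma\varepsilon}\ge c(2\varepsilon)^{-1/2}k(d/k)^\varepsilon\ge k(d/k)^\varepsilon/c_2.$$

Hence $j\ge F(d)$ and $2^mf(\lceil c_2j\rceil)\ge(d/k)^\varepsilon f(k)\ge F(d)$.

Let $\ell$ be minimal with $\mu^{\ell-1}\nu(d)\ge2$. Then $\ell\le C(1+\varepsilon F(d))$. Moreover, $m\le3+\log_2d$, which is $o(F(d))$ as $d\to\infty$. So (10) holds if we first choose $\varepsilon$ small and then $d$ large.

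The search explores to distance $\ell$ and continues only through vertices of degree at most $\Delta$. The number $X$ of half-edges that lead to distance $\ell$ is a generation size of a branching process with bounded offspring and mean $\mu>1$. Thus $\mathbb E[X]=\mu^{\ell-1}$ and $\mathbb E[X^2]\le C\,\mathbb E[X]^2$. By the Paley–Zygmund inequality, $X\ge\mu^{\ell-1}/2\ge1/\nu(d)$ with constant probability. In that case, a vertex of degree $d$ appears at distance $\ell$ with probability at least $1-1/e$.

The search picks one such vertex and tests $\lfloor d/2\rfloor$ of its further half-edges for traps, revealing the leaves of the traps it finds. By Theorem 3, it finds $j$ traps with probability at least $1/2$ for large $d$. The overall success probability is at least a constant $c_3>0$ independent of $d$, and we take $d\ge36/c_3$. ∎

Combining the two subsections gives the dichotomy for trees.

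**Theorem 13.** Let $f$ be a rate function and let $\mathbb E[D]\in(2,\infty]$. Consider the contact process on the Galton–Watson tree with degree $D$, started from the root.

1. If $D$ is $f$-light, then for every $p\ge1$ there is $\lambda_0>0$ such that $\mathbb E[T^p]<\infty$ for all $\lambda\le\lambda_0$. The expectation is over both the tree and the process.
2. If $D$ is not $f$-light, then for every $\lambda>0$ and almost every infinite tree, the root is infected at arbitrarily large times with positive probability.

*Proof.* For the first claim, let $\varepsilon$ witness that $D$ is $f$-light. We may assume that $p$ is an integer with $p\ge2+2/\varepsilon$. Take $\psi_d=f$. Theorem 7 and Lemma 8 bound $\mathbb E[T^p]$ uniformly over all truncations of the tree, and monotone convergence gives the claim.

For the second claim, apply Lemma 12 to the law of $D$. Start a search at the root, and start new searches from all unexplored half-edges of each center that is found. The hubs form a branching process with mean at least $c_3d/3>1$. So the probability $s$ that the tree has no infinite line of hubs is less than 1.

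If the tree has no such line, then neither does the subtree of any child of the root. Thus $s\le\mathbb E[s^{D-1}]$, which forces $s$ to be at most the probability that the tree is finite. Almost every infinite tree therefore contains an infinite line of hubs.

Restrict the process to this line and a path to the root. With positive probability, the first hub is lit at time 1. Condition on this event, and apply Lemma 9 to long initial segments of the line. For every even $h$, the first hub is lit at time $1+ht_0$ with probability at least $1/2$. Hence it is lit at infinitely many of these times with probability at least $1/2$. After each such time, the root is infected within one time unit with probability bounded away from 0. The conditional Borel–Cantelli lemma completes the proof. ∎

## 4 Configuration Model

Extinction from a single vertex follows from the tree. Two further arguments are needed. For extinction from the fully infected state, we must handle cycles and infections that reinforce each other. For exponential survival, we need a line that contains linearly many hubs.

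### 4.1 Light tails

We use the notation of Section 3.1, with the subadditive family of Lemma 4. Let $G$ be a graph with labels $d_v\ge\max\{1,\deg v\}$. Let $Z_G$ be the sum of $\omega_{\lambda_1}(U)$ over all rooted subtrees $U$ of $G$, which need not be induced.

**Lemma 14.** Let $f$ be doubling and let $\lambda\le\min\{\lambda_*,\lambda_1/2\}$. Suppose that $G$ has $n$ vertices and that each ball of radius $h\ge1$ induces a subgraph with at most one cycle. Then, for every initial state and every $t>0$,

$$\Pr[T>t]\le nZ_G^2\big(t^{-p}+(2\lambda/\lambda_1)^h\big).$$

*Proof.* We dominate the contact process by $n$ independent tree processes. For each vertex $o$, let $\mathcal P_o$ be the tree of self-avoiding paths of length at most $h$ that start at $o$. The children of a path are its one-step extensions, and a path has the label of its endpoint. Start a tree process at the root of each $\mathcal P_o$.

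We couple the processes so that, until a path of length $h$ is infected, every infected vertex of $G$ is the endpoint of an infected path. For each infected vertex $x$, choose such a path $\hat x$, and let $x$ and $\hat x$ heal together.

Now let $v$ be a vertex at which no infected path ends, and let it have $k\ge1$ infected neighbors. To maintain the coupling, it suffices to show that the paths ending at $v$ are infected at total rate at least $\lambda f(k)$.

Assign to each infected neighbor $x$ a path ending at $v$. If $v$ is not on $\hat x$, assign the extension of $\hat x$ by $v$. Otherwise, assign the initial segment of $\hat x$ up to $v$. Suppose that a path $P$ is assigned to $k_P\ge1$ neighbors. For at most one of them, $\hat x$ is the parent of $P$. For the others, $\hat x$ lies in the subtree of an active child of $P$.

Each child accounts for at most two neighbors. One is the endpoint of the child itself. Any other neighbor $x$ closes a cycle through $v$, and the uniqueness of this cycle determines $x$. Hence $k_P\le2A_P+1$, and $P$ is infected at rate $\lambda\psi_{d_v}(A_P+1)$. Summing over the assigned paths and using subadditivity gives

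$$f(k)\le\tfrac12\psi_{d_v}(k)\le\tfrac12\sum_P\psi_{d_v}(k_P)\le\sum_P\psi_{d_v}(A_P+1).$$

So the coupling exists. By Theorem 7, Markov's inequality, and a union bound, it remains to show $Z_{\lambda_1}(\mathcal P_o)\le Z_G^2$.

If the ball around $o$ is a tree, then $\mathcal P_o$ is a copy of it and the bound is clear. Otherwise, let $P$ be the unique path in the ball from $o$ to the cycle, and let $P'$ extend $P$ by one of the two cycle edges at its endpoint. Split $\mathcal P_o$ into two trees that share only $P$. The first omits the subtree of $P'$. The second consists of that subtree and $P$, and is rooted at $P$.

The paths in the first tree avoid the last edge of $P'$, and those in the second avoid the other cycle edge at the endpoint of $P$. So taking endpoints embeds each of the two trees injectively in $G$. A subtree $U$ of $\mathcal P_o$ that contains the root splits into rooted subtrees $U_1$ and $U_2$ of the two trees, where $U_2=\{P\}$ if $P'\notin U$. Since $W(d)\rho(d)\ge1$, we have $\omega_{\lambda_1}(U)\le\omega_{\lambda_1}(U_1)\,\omega_{\lambda_1}(U_2)$. Summing over $U$ proves the bound. ∎

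Two first-moment computations show that Lemma 14 applies to the configuration model.

**Lemma 15.** Let $\mathbb E[e^{\varepsilon F(D)}]<\infty$. There are $c,\lambda_1>0$ such that a.a.s. $G=G(n,D)$, labeled by the $d_v$, satisfies $Z_G\le n^2$ and has at most one cycle in each ball of radius $h=\lfloor c\ln n\rfloor$.

*Proof.* Condition on the degrees, and let $L=\sum_vd_v\ge n$. By the law of large numbers, a.a.s. $\sum_ve^{\varepsilon F(d_v)}\le Cn$. By (1), this implies $\sum_vd_v^4e^{\varepsilon F(d_v)/2}\le Cn$.

Any $i$ prescribed disjoint pairs of half-edges are present with probability $\prod_{s=1}^i(L-2s+1)^{-1}\le(e/L)^i$. Indeed, the geometric mean of $1,3,\dots,L-1$ is at least $L/e$, and the product uses the $i$ largest of these numbers.

We enumerate a rooted subtree by choosing a set of half-edges at its root, choosing a partner for each, and continuing recursively. Dropping the requirement that vertices are distinct only increases the expected weight. Let $z_i$ be the resulting sum for a branch with at most $i$ levels below a given half-edge, with a factor $e/L$ for each pair, so that $z_0=0$. If $\lambda_1z_{i-1}\le\varepsilon/4$, then (9) gives

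$$z_i\le\frac eL\sum_vd_v\cdot2Ke^{\varepsilon F(d_v)/2}\le C.$$

Choosing $\lambda_1=\varepsilon/(4C)$ closes the induction. Applying (9) once more at the root gives $\mathbb E[Z_G]\in O(n)$. Hence a.a.s. $Z_G\le n^2$.

If a ball contains more than one cycle, then two of its edges lie outside a breadth-first tree. Join their endpoints to the center within this tree, and repeatedly remove leaves. This leaves a connected subgraph with $i\le4h+1$ vertices, $i+1$ edges, and all degrees between 2 and 4. There are $O(i^2)$ such graphs up to isomorphism. Their expected number in $G$ is at most

$$\sum_{i\le4h+1}Ci^2\Big(\sum_vd_v^4\Big)^i\Big(\frac eL\Big)^{i+1}\le\frac{C^h}n.$$

This is $o(1)$ for small $c$. ∎

### 4.2 Heavy tails

We join the searches of Lemma 12 in depth-first order, in the spirit of the long-path argument of Krivelevich and Sudakov [KS13].

**Lemma 16.** Let $\lambda\in(0,1]$. Suppose that $\mathbb E[D]<\infty$, $\mathbb E[D(D-2)]\in(0,\infty]$, and $D$ is not $f$-light. Then $G(n,D)$ a.a.s. contains a line of $\Omega(n)$ hubs whose parameters are constants satisfying (10). With probability bounded away from 0, there is such a line whose first center is within distance $\ell$ of a uniformly chosen vertex $o$.

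*Proof.* The law $\nu$ of $D^*$ has mean greater than 2 and is not $f$-light, so Lemma 12 applies. Put $\eta=c_3/(6B)$. Since $\mathbb E[D]<\infty$, the law of large numbers gives a constant $\theta\in(0,1)$ such that a.a.s. the degrees have two properties.

- Any set of at most $\theta n$ vertices owns at most an $\eta$-fraction of the half-edges.
- The degree of the owner of a uniform half-edge has total variation distance at most $\eta$ from $\nu$.

Condition on such degrees, and reveal the pairing while performing $N=\lfloor\theta n/(B+1)\rfloor$ searches. A search is aborted, and counts as failed, as soon as it reaches a vertex that was seen before.

At most $\theta n$ vertices are ever seen. Each step can thus be coupled with a step of the ideal exploration with error probability at most $3\eta$. Given the past, each search succeeds with probability at least $c_3-3\eta B=c_3/2$.

We keep a stack of unpaired half-edges. Each search starts from the top half-edge, which it removes. If the stack is empty, the search starts at an unseen vertex instead, and the first search starts at $o$. A successful search pushes the unexplored half-edges of the new center. An aborted search may use up one further half-edge of the stack, which we remove.

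Call a hub the parent of the hubs found from its half-edges. By induction, all half-edges on the stack belong to hubs on a single ancestral line, with descendants above ancestors. This ancestral line is a line of hubs at distance $\ell$.

The stack size dominates a random walk with steps $-2+(d/3)X_i$, where the $X_i$ are independent indicators with mean $c_3/2$. Its drift is $c_3d/6-2\ge4$. So the final stack a.a.s. has at least $N$ half-edges, and the ancestral line has at least $N/d$ hubs. With probability bounded away from 0, the walk is also positive after every step. In that case the stack never becomes empty again, and the line begins with the hub found from $o$. ∎

We now obtain the dichotomy for the configuration model.

**Theorem 17.** Let $f$ be a rate function, and let $\mathbb E[D]<\infty$ and $\mathbb E[D(D-2)]\in(0,\infty]$. On $G(n,D)$, let $T_{\mathrm{one}}$ be the survival time from one uniformly chosen vertex, and let $T_{\mathrm{all}}$ be the survival time from the fully infected state.

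1. If $D$ is $f$-light, then for all sufficiently small $\lambda$, we have $\lim_{t\to\infty}\limsup_{n\to\infty}\Pr[T_{\mathrm{one}}>t]=0$.
2. If $D$ is $f$-light and $f$ is doubling, then for every $\delta>0$ there is $\lambda_0>0$ such that, for all $\lambda\le\lambda_0$, a.a.s. $T_{\mathrm{all}}\le n^\delta$.
3. If $D$ is not $f$-light, then for every $\lambda>0$ there is $c>0$ such that a.a.s. $T_{\mathrm{all}}\ge e^{cn}$, and $\Pr[T_{\mathrm{one}}\ge e^{cn}]\ge c$ for large $n$.

*Proof.* For the first two claims, let $\varepsilon$ witness that $D$ is $f$-light. By (1), $\mathbb E[e^{\varepsilon F(D^*)/2}]<\infty$, so Lemma 8 applies to the local limit of $G(n,D)$. For every fixed $h$, Theorem 7 with $\psi_d=f$ gives

$$\limsup_{n\to\infty}\Pr[T_{\mathrm{one}}>t]\le z\big(t^{-p}+(2\lambda/\lambda_1)^h\big).$$

For $\lambda<\min\{\lambda_*,\lambda_1/2\}$, letting $h$ and $t$ tend to infinity proves the first claim.

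For the second claim, choose an integer $p\ge\max\{2+2/\varepsilon,\,6/\delta\}$, and take $h$ and $\lambda_1$ from Lemma 15. Choose $\lambda_0\le\lambda_*$ such that $(2\lambda_0/\lambda_1)^h\le n^{-6}$ for large $n$. Lemmas 14 and 15 give $\Pr[T_{\mathrm{all}}>n^\delta]\le2/n+o(1)$.

For the third claim, Lemmas 11 and 16 a.a.s. provide a chain of length $m'\in\Omega(n)$. The second part of Lemma 9 gives $T_{\mathrm{all}}\ge2^{m'}$ a.a.s. With constant probability, the first hub is within constant distance of the initially infected vertex, and it is then lit at time 1 with constant probability. The first part of Lemma 9 now gives $T_{\mathrm{one}}\ge2^{m'}$ with constant probability. ∎

Evaluating $F_\varepsilon$ yields the criteria of Table 1.

**Corollary 18.** In Theorems 13 and 17, the condition that $D$ is $f$-light takes the following form.

1. If $f(k)\in\Omega(k)$, it holds if and only if $\mathbb E[e^{cD}]<\infty$ for some $c>0$.
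2. If $f(k)=k^{1+\alpha}$ with $\alpha\in(-1,0)$, it holds if and only if $\mathbb E[e^{cD^{1+\alpha}}]<\infty$ for some $c>0$.
3. If $f(k)\le k^{o(1)}$, it holds if and only if $\mathbb E[e^{D^c}]<\infty$ for some $c>0$.

For every rate function, degrees with an exponential moment give a positive threshold, whereas power-law and log-normal degrees give threshold zero.

*Proof.* By monotonicity in $\varepsilon$, only small $\varepsilon$ matter. In the first case, $c\varepsilon d\le F_\varepsilon(d)\le d$ for a constant $c>0$. In the second case, $(\varepsilon d)^{1+\alpha}\le F_\varepsilon(d)\le d^{1+\alpha}$ for $\varepsilon\le1+\alpha$. In the third case, $f(k)\in O(k^\varepsilon)$ gives $F_\varepsilon(d)\in\Theta(d^\varepsilon)$ for every fixed $\varepsilon$. The last statement follows from (1). ∎

## References

[BBCS05] N. Berger, C. Borgs, J. T. Chayes, A. Saberi. On the spread of viruses on the internet. *SODA*, 2005.

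[BKV23] Z. Bartha, J. Komjáthy, D. Valesin. Degree-penalized contact processes. arXiv:2310.07040.

[BNNS21] S. Bhamidi, D. Nam, O. Nguyen, A. Sly. Survival and extinction of epidemics on random graphs with general degree. *Annals of Probability* 49, 2021.

[CD09] S. Chatterjee, R. Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. *Annals of Probability* 37, 2009.

[Cen10] D. Centola. The spread of behavior in an online social network experiment. *Science* 329, 2010.

[Dur84] R. Durrett. Oriented percolation in two dimensions. *Annals of Probability* 12, 1984.

[FGK+24] T. Friedrich, A. Göbel, N. Klodt, M. S. Krejca, M. Pappik. From market saturation to social reinforcement: Understanding the impact of non-linearity in information diffusion models. arXiv preprint, January 2024.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.

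[HD20] X. Huang, R. Durrett. The contact process on random graphs and Galton–Watson trees. *ALEA* 17, 2020.

[HDM26] Z. He, S. Dhara, D. Mukherjee. Waning immunity fails to restore a positive epidemic threshold on power-law networks. arXiv:2604.24684.

[Hof24] R. van der Hofstad. *Random Graphs and Complex Networks*, Volume 2. Cambridge University Press, 2024.

[JL04] J. Joo, J. L. Lebowitz. Behavior of susceptible-infected-susceptible epidemics on heterogeneous networks with saturation. *Physical Review E* 69, 2004.

[KBS15] S. Krishnasamy, S. Banerjee, S. Shakkottai. The behavior of epidemics under bounded susceptibility. arXiv:1502.05096.

[KS13] M. Krivelevich, B. Sudakov. The phase transition in random graphs: A simple proof. *Random Structures & Algorithms* 43, 2013.

[MU17] M. Mitzenmacher, E. Upfal. *Probability and Computing*, 2nd edition. Cambridge University Press, 2017.

[NS22] O. Nguyen, A. Sly. Subcritical epidemics on random graphs. arXiv:2205.03551.

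[Ros96] S. M. Ross. *Stochastic Processes*, 2nd edition. Wiley, 1996.

[Xue13] X. Xue. Asymptotic behavior of critical infection rates for threshold-one contact processes on lattices and regular trees. arXiv:1311.7448.
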